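# Trident pair production in a constant crossed field of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the trident probability in a constant crossed field of finite length when the quantum parameter $\chi$ is large. The result is uniform in the length and has a bounded remainder that includes exchange interference. An explicit function of one variable connects short fields, where the known Coulomb-field result holds, to long fields, where the two-step process dominates. In long fields the term linear in the length is not the accepted one-step rate: its logarithm is three times larger. Its constant and the leading length-independent term are obtained in closed form.

## I. Introduction

The trident process, $e^-\to e^-e^-e^+$, is the simplest test of the practice of building strong-field cascades from first-order rates. It has been measured in crystal fields up to $\chi\approx2.4$ [1], and much larger values arise in collider designs. Following the constant-field calculations of Baier, Katkov and Strakhovenko [2] and Ritus [3], King and Ruhl [4] wrote the probability as

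$$
P=\tfrac12\Lambda^2\,\mathcal I^{(2)}+\Lambda\,\mathcal I^{(1)}+\mathcal I^{(0)} .\tag{1}
$$

Here $\Lambda=\xi\Delta\varphi=L/L_*$ is the length of the field in units of $L_*=m/eE$. They evaluated the two-step coefficient $\mathcal I^{(2)}$ and the direct one-step coefficient $\mathcal I^{(1)}$. Exchange interference was later included, and found to contribute to $\mathcal I^{(1)}$, by Dinu and Torgrimsson [5] and King and Fedotov [6] (see also [7]).

The closest result to ours is due to Torgrimsson [8], who compared two limits. Define

$$
L_\chi=\ln\frac{\chi}{2\sqrt3}-\gamma_E,\qquad c_1=\frac{13}{6\sqrt3\,\pi},\qquad c_2=\frac{27\cdot3^{5/6}\,\Gamma(2/3)^5}{56\pi^3}.
$$

If the field is first taken to be locally constant and $\chi$ is then made large [3,8],

$$
\mathcal I^{(2)}\simeq\alpha^2c_2\,\chi^{-2/3}\,[\ln\chi+O(1)],\qquad \mathcal I^{(1)}\simeq\frac{\alpha^2c_1}{3}\Big(L_\chi-\frac{142}{39}\Big).\tag{2}
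$$

If the energy is made large first, one finds instead the probability for pair creation by a Coulomb field [8],

$$
P\simeq\alpha^2c_1\Lambda\Big(L_\chi-\frac{58}{39}\Big).\tag{3}
$$

The limits do not commute, as is also true of first-order processes [9]. Reference [8] gives $\Lambda\gg\chi^{2/3}$ as the condition for Eq. (2), and does not cover $\Lambda\sim\chi^{2/3}$, where the two channels compete.

We obtain a single formula, Eq. (22), for all values of $\Lambda/\chi^{2/3}$. It shows that for a field with edges, the linear term is not given by Eq. (2) even when $\Lambda\gg\chi^{2/3}$. The mechanism has a precedent. In amorphous matter, Baier and Katkov showed to logarithmic accuracy that boundary photons compensate the reduction of the equivalent-photon spectrum by multiple scattering [10]. Finite bunches and end effects were discussed for colliders in [11], and edge radiation from a finite magnet was separated from volume radiation in [12]. To our knowledge, the crossover function, its constants and the uniform remainder bound are new.

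Section II reduces the exact probability to local rates. Sections III and IV treat the two-step term and the remaining terms, and Sec. V combines them. The remainder estimates and Airy integrals are in the appendices.

## II. Probability derivation outline

We set $m=1$ and use the time $t=\xi\varphi$. The potential, with the charge absorbed, is $a(t)\mathbf e$, where $\mathbf e$ is a transverse unit vector and

$$
a(t)=0\ \ (t<0),\qquad a(t)=t\ \ (0<t<\Lambda),\qquad a(t)=\Lambda\ \ (t>\Lambda).
$$

The incoming electron is unpolarised and has no transverse momentum. Throughout, $\chi\ge2$ and $\Lambda\ge2$.

The final electrons have lightfront fractions $s_1,s_2$ and transverse momenta $\mathbf l_1,\mathbf l_2$. The positron has fraction $s_3$. Put

$$
q=1-s_1,\quad x=\frac{s_2}{q},\quad y=x(1-x),\quad\kappa=q\chi,\quad \varepsilon=\frac{q}{2\chi(1-q)},\quad\eta=\frac1{2\kappa y}.
$$

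For $\omega>0$ and a transverse vector $\mathbf u$, define $\mathbf p=\mathbf u-a(t)\mathbf e$, $\langle p\rangle=(1+\mathbf p^2)^{1/2}$ and

$$
S=\omega\int_0^t\langle p\rangle^2dt,\qquad g_j(t;\omega,\mathbf u)=\omega p_je^{iS},\qquad j\in\{\parallel,\perp,0\},\quad p_0\equiv1 .
$$

The directions $\parallel$ and $\perp$ refer to $\mathbf e$. The emission vertex (label 1) has $\omega=\varepsilon$ and $\mathbf u=\mathbf l_1/q$. The pair vertex (label 2) has $\omega=\eta$ and the vector $\mathbf v=\mathbf l_2+s_2\mathbf l_1/q$.

Lightfront vertices are linear in the $p_j$ [13]. The amplitude for one assignment of the electrons is therefore a linear combination, with coefficients depending only on the $s_i$ and the spins, of

$$
A_{jk}=\int_{t<t'}dt\,dt'\,g_j(t;\varepsilon,\mathbf u)\,g_k(t';\eta,\mathbf v),\qquad A_c=\sqrt{\varepsilon\eta}\int dt\,e^{i(S_1+S_2)} .\tag{4}
$$

The second of these is instantaneous photon exchange. Integrals outside the field are defined by adiabatic switching.

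With $\|A\|^2=\pi^{-2}\int d^2u\,d^2v\,|A|^2$, the exact $O(\alpha^2)$ probability of [5] is $P=P_{\rm dir}+P_{\rm ex}$, where

$$
P_{\rm dir}=\frac{\alpha^2}{\pi^2}\int_0^1\frac{dq}{q}\int_0^1dx\Big[\sum_{jk}\Omega_{jk}\|A_{jk}\|^2+2(1-q)y\|A_c\|^2\Big],\tag{5}
$$

$$
\Omega_{jk}=\sum_{\lambda=\parallel,\perp}\Big[\frac{q^2}{4}+(1-q)\delta_{\lambda j}\Big]b_{\lambda k},\qquad b_{\lambda k}=\frac12-2y\,\delta_{\lambda k}.
$$

To see this, let $\theta=t'-t$, let $\bar a$ be the mean of $a$ between $t$ and $t'$, and put

$$
\Theta=\theta+\int_t^{t'}(a-\bar a)^2,\qquad D=[a(t)-\bar a][a(t')-\bar a].
$$

The Gaussian integrals $K_j(t,t')=\pi^{-1}\int d^2u\,g_j^*(t)g_j(t')$ are, with $\theta\to\theta+i0$,

$$
K_\perp=-\frac{e^{i\omega\Theta}}{2\theta^2},\qquad K_\parallel=K_\perp+\frac{i\omega D}{\theta}e^{i\omega\Theta},\qquad K_0=\frac{i\omega}{\theta}e^{i\omega\Theta}.\tag{6}
$$

Inserting them in Eq. (5) gives Eqs. (3) and (8) of [8] for equal masses. The remaining direct term, Eq. (6) of [8], is odd under $x\to1-x$ and integrates to zero.

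Write $K_j^{\rm vac}$ for the kernels with $a=0$. Write $\bar K_j(\theta)$ for those inside the field, where $\Theta=\theta+\theta^3/12$ and $D=-\theta^2/4$. The local rates $R_j(\omega)=\int d\theta\,\bar K_j$ are, with $z=(2\omega)^{2/3}$ and $\mathrm{Ai}_1(z)=\int_z^\infty\mathrm{Ai}$,

$$
R_\parallel=-\frac\pi2\sqrt z\,(3\mathrm{Ai}'+z\mathrm{Ai}_1),\quad R_\perp=-\frac\pi2\sqrt z\,(\mathrm{Ai}'+z\mathrm{Ai}_1),\quad R_0=\pi z^{3/2}\mathrm{Ai}_1 .\tag{7}
$$

They are bounded by a constant times $\min(1,\omega^{1/3})$ and decay exponentially at large $\omega$.

The key step is to make a local approximation at the pair vertex only. The emission vertex is kept exact through the photon correlation function

$$
C_j(t,t')=\int_{-\infty}^t\!dt_1\int_{-\infty}^{t'}\!dt_2\,K_j(t_1,t_2)\big|_{\omega=\varepsilon}=C_j^{\rm vac}(\theta)+\Delta C_j(t,t').
$$

For a free electron, in terms of exponential integrals,

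$$
C^{\rm vac}_\parallel=C^{\rm vac}_\perp=\tfrac12(E_1-E_2)(-i\varepsilon\theta),\qquad C_0^{\rm vac}=E_2(-i\varepsilon\theta).\tag{8}
$$

The quantity $n_j(\sigma)=\Delta C_j(\sigma,\sigma)$ measures the photons present at time $\sigma$ in excess of the free electron's cloud.

We write $X\lesssim Y$ if $|X|\le\text{const}\times Y$ with an absolute constant. The symbol $\mathcal L$ denotes a fixed power of $\ln(\chi\Lambda/s_1s_2s_3)$, and $\nu=\varepsilon^{1/3}+\varepsilon^{1/2}$. Appendix A3 shows that

$$
\begin{aligned}
\|A_{jk}\|^2&=R_k(\eta)\int_0^\Lambda n_j(\sigma)\,d\sigma+\Lambda\int d\theta\,C_j^{\rm vac}(\theta)\bar K_k(\theta)+O\big[(1+\Lambda\nu)\mathcal L\big],\\
\|A_c\|^2&=2\Lambda R_\perp(\eta)+O\big[(1+\Lambda\nu)\mathcal L\big],
\end{aligned}\tag{9}
$$

where $\bar K_k$ is evaluated at $\omega=\eta$.

The region $q<(\chi\Lambda^2)^{-1}$ contributes at most a logarithm to $P/\alpha^2$ (Appendix A2). The explicit terms in Eq. (9) are exponentially damped there. Since $\int_0^1\nu\,dq/q\lesssim\chi^{-1/3}$, the total error in Eq. (5) is $O(\alpha^2\mathcal E)$, with

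$$
\mathcal E=(1+\Lambda\chi^{-1/3})\ln^N(\chi\Lambda)\tag{10}
$$

for a fixed integer $N$.

## III. Two-step process

Since $\int d\theta\,K_j^{\rm vac}=0$, and $K_j(t-\theta,t)=\bar K_j(\theta)$ for $0<\theta<t<\Lambda$, we have exactly

$$
n_j(\sigma)=\sigma R_j(\varepsilon)+m_j(\sigma),\qquad
m_j(\sigma)=2\,\mathrm{Re}\int_0^\sigma\!dt\int_t^\infty\!d\theta\,\big[K_j(t-\theta,t)-\bar K_j(\theta)\big].\tag{11}
$$

The first term contributes $\frac12\Lambda^2\mathcal I^{(2)}$ to $P$, with

$$
\mathcal I^{(2)}=\frac{\alpha^2}{\pi^2}\int_0^1\frac{dq}q\int_0^1dx\sum_{jk}\Omega_{jk}R_j(\varepsilon)R_k(\eta).\tag{12}
$$

This is the product of polarised emission and pair-creation rates found in [4]. We keep it exact in $\chi$.

For the other terms we need the rate $\alpha W_\lambda$ at which a photon of polarisation $\lambda$ creates pairs,

$$
W_\lambda(\kappa)=\frac1\pi\int_0^1dx\sum_kb_{\lambda k}R_k(\eta).
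$$

For $\mathrm{Re}\,s<1/3$, Appendix B gives

$$
\int_0^\infty d\kappa\,\kappa^{s-1}\{W_\parallel,W_\perp\}=G(s)\,\{5-3s,\ 8-6s\},\tag{13}
$$

$$
G(s)=\frac{3^{-s}\,\Gamma(\frac16-\frac s2)\,\Gamma(\frac56-\frac s2)\,\Gamma(1-s)^2}{4\sqrt3\,\pi\,(3-2s)\,\Gamma(2-2s)} .
$$

In particular, $13G(0)=\pi c_1$.

## IV. One-step process

We now evaluate everything other than Eq. (12). The direct terms contain $R_k(\eta)$ or an integral of $\bar K_k$, multiplied by at most $\Lambda\mathcal L$ (Appendices A4 and B). Corrections of relative order $q$ therefore cost

$$
\Lambda\int dq\,dx\,\eta^{1/3}\mathcal L\lesssim\mathcal E.
$$

We may thus set $q=0$ in the weights, which removes $j=0$. We may also replace $\varepsilon$ by $\kappa/2\chi^2$, which changes the logarithms below by $O(|\ln(1-q)|)$. Extending the $\kappa$ integral from $\chi$ to infinity has the same cost.

### A. Free-electron cloud

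For $\mathrm{Im}\,\theta\ge0$, Eq. (8) gives

$$
C_\lambda^{\rm vac}=-\tfrac12[\ln(-i\varepsilon\theta)+\gamma_E+1]+O(|\varepsilon\theta|^{1/2}).
$$

The last term contributes $O(\Lambda\varepsilon^{1/2})$ to Eq. (9), which is within the error. Appendix B shows that the first term contributes $\alpha^2c_1\Lambda(L_\chi-64/39)$ to $P$, and that $A_c$ contributes $\frac2{13}\alpha^2c_1\Lambda$. Their sum is

$$
P_{\rm cloud}=\alpha^2c_1\Lambda\Big(L_\chi-\frac{58}{39}\Big).\tag{14}
$$

This is Eq. (3), which now appears as one part of the probability at every length.

### B. Entrance term

In Eq. (11), put $\theta=t/\rho$ with $0<\rho<1$. The kernel $K_j(t-\theta,t)$, which straddles the entrance, then has

$$
\Theta=\theta+c_\rho t^3,\qquad c_\rho=\frac13-\frac\rho4,\qquad D=-\frac{t^2\rho(2-\rho)}4 .\tag{15}
$$

Let $\hat m_\lambda$ be $m_\lambda$ with the factor $e^{i\varepsilon\theta}$ removed from both kernels. Appendix A4 shows that $m_\lambda-\hat m_\lambda\lesssim\varepsilon^{2/7}\mathcal L$, uniformly in $\sigma$. Using $R_k\lesssim\eta^{1/7}$, the replacement changes $P/\alpha^2$ by $O(\Lambda\chi^{-3/7})$ times logarithms.

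The functions $\hat m_\lambda$ depend only on $Z=\varepsilon\sigma^3$. They vanish at $Z=0$ and satisfy

$$
\begin{aligned}
3Z\partial_Z\hat m_\perp&=\int_0^1d\rho\Big[\cos\frac Z{12\rho^3}-\cos Zc_\rho\Big],\\
3Z\partial_Z(\hat m_\parallel-\hat m_\perp)&=\frac Z2\int_0^1d\rho\Big[(2-\rho)\sin Zc_\rho-\frac1{\rho^3}\sin\frac Z{12\rho^3}\Big].
\end{aligned}\tag{16}
$$

For $0<\mathrm{Re}\,s<1/3$ we use

$$
\int_0^\infty\frac{dZ}{Z^{1+s}}\,\{1-\cos cZ,\ Z\sin cZ\}=\Gamma(1-s)\cos\frac{\pi s}2\,\Big\{\frac{c^s}{s},\ c^{s-1}\Big\}.
$$

The $\rho$ integrals are then elementary, and give

$$
\int_0^\infty\frac{dZ}{Z^{1+s}}\,\hat m_\lambda=\frac{\Gamma(1-s)\cos(\pi s/2)}{3s^2\,12^s}\,\mu_\lambda(s),\tag{17}
$$

$$
\mu_\perp=\frac{4^{1+s}-1}{3(1+s)}-\frac1{1-3s},\qquad
\mu_\parallel=\frac{(1+2s)(4^{1+s}-1)}{3(1+s)}+\frac43(4^s-1)-\frac{1+6s}{1-3s}.
$$

The contribution to $P$ is

$$
\frac{\alpha^2}\pi\int_0^\Lambda d\sigma\int_0^\infty\frac{d\kappa}\kappa\sum_\lambda\hat m_\lambda\Big(\frac{\kappa\sigma^3}{2\chi^2}\Big)W_\lambda(\kappa)=\alpha^2\Lambda F(\ell),\qquad \ell=\frac{\Lambda}{\chi^{2/3}} .
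$$

Inverting Eq. (17) and using Eq. (13), we obtain

$$
F(\ell)=\frac1\pi\int_{\frac16-i\infty}^{\frac16+i\infty}\frac{ds}{2\pi i}\Big(\frac{\ell^3}{24}\Big)^{s}\,\frac{\Gamma(1-s)\cos(\pi s/2)}{3s^2(1+3s)}\,G(s)H(s).\tag{18}
$$

Here $H=(5-3s)\mu_\parallel+(8-6s)\mu_\perp$, that is,

$$
H(s)=\frac{(13+s-6s^2)(4^{1+s}-1)}{3(1+s)}+\frac43(5-3s)(4^s-1)-\frac{13+21s-18s^2}{1-3s}.
$$

The integrand of Eq. (18) decays exponentially along the contour.

### C. Exchange term

Let $\mathbf w=\mathbf v-\mathbf u$ and $q_i=1-s_i$. Primes on $\mathbf u,\mathbf v,\mathbf w$ denote interchange of the two electrons. The definitions give

$$
\mathbf u'=\mathbf u+\mathbf w/q_2,\qquad \mathbf w'=-(q_1/q_2)\,\mathbf w .\tag{19}
$$

Inside the field, emission is centred on $t=u_\parallel$ and pair creation on $t'=v_\parallel$. The two-step process therefore needs $w_\parallel>0$. By Eq. (19), at each point of phase space at most one of the two diagrams has this ordering.

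To make this quantitative, let $\mathcal A=\sum_{jk}|A_{jk}|+|A_c|$. Appendix A1 constructs functions $\beta_1(\mathbf u)$ and $\beta_2(\mathbf v)$, with $\int d^2u\,\beta^2\lesssim(1+\Lambda\omega^{1/3})\mathcal L$, such that

$$
\mathcal A\lesssim\frac{\beta_1+\beta_2}{\langle w_\perp\rangle}\ \ \text{everywhere},\qquad
\mathcal A\lesssim\frac{\beta_1+\beta_2}{\langle w_\parallel\rangle}\ \ \text{for }w_\parallel<0 .\tag{20}
$$

Momenta are cut off here at a fixed power of $\chi\Lambda/s_1s_2s_3$, as justified in Appendix A2.

The spin-summed squares of the coefficients multiplying Eq. (4) are the bounded weights in Eq. (5). Also, $d^2l_1d^2l_2=q_1^2\,d^2u\,d^2w$. Hence

$$
P_{\rm ex}\lesssim\alpha^2\int\frac{ds_1ds_2}{q_1q_2}\int dw_\parallel\,dw'_\perp\int d^2u\;\mathcal A\,\mathcal A' .
$$

By symmetry it suffices to take $w_\parallel<0$. Apply the second bound in Eq. (20) to $\mathcal A$ and the first to $\mathcal A'$. At fixed $\mathbf w$, the argument of each $\beta$ is a translate of $\mathbf u$. The Cauchy–Schwarz inequality then bounds the $\mathbf u$ integral of the $\beta$'s by $[1+\Lambda(\chi s_{\min})^{-1/3}]\mathcal L$, where $s_{\min}=\min_i s_i$.

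The $w_\parallel$ and $w'_\perp$ integrals each give a logarithm. Finally, $s_{\min}^{-1/3}/q_1q_2$ is integrable, also when multiplied by logarithms of the $s_i$. Therefore

$$
P_{\rm ex}\lesssim\alpha^2\mathcal E.\tag{21}
$$

## V. Total trident probability

Adding Eqs. (12), (14), (18) and (21) gives the main result. For $\chi\ge2$ and $\Lambda\ge2$, the complete $O(\alpha^2)$ probability is

$$
\boxed{\begin{aligned}
P={}&\frac{\Lambda^2}2\,\mathcal I^{(2)}(\chi)+\alpha^2\Lambda\left[\frac{13}{6\sqrt3\,\pi}\Big(\ln\frac{\chi}{2\sqrt3}-\gamma_E-\frac{58}{39}\Big)+F\Big(\frac\Lambda{\chi^{2/3}}\Big)\right]\\
&+O\Big[\alpha^2\big(1+\Lambda\chi^{-1/3}\big)\ln^N(\chi\Lambda)\Big].
\end{aligned}}\tag{22}
$$

The remainder is smaller than $\alpha^2\Lambda$ by a power of $\chi$ whenever $\Lambda$ lies between two fixed positive powers of $\chi$.

### A. Short fields

Move the contour in Eq. (18) to the right. The first singularity is a double pole at $s=1/3$, where $H\simeq-18/(1-3s)$. It gives

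$$
F(\ell)=\tfrac12c_2\,\ell\,[\,3\ln\ell+O(1)\,],\qquad\ell\to0 .\tag{23}
$$

Thus $F$ vanishes and Eq. (3) is recovered.

The residue independently reproduces the constant $c_2$ of Eq. (2). Adding Eq. (23) to the two-step term replaces its logarithm $\ln\chi$ by $\ln(\Lambda^3/\chi)$. This removes the photons whose formation length exceeds the length of the field.

### B. Long fields

To the left of the contour there are only two poles, at $s=0$ and $s=-1/3$, and both are simple. We have

$$
H(0)=0,\qquad H'(0)=48\ln2-72,\qquad H(-\tfrac13)=16(2^{1/3}-1).
$$

Hence, for every $M$,

$$
F(\ell)=\frac{8\ln2-12}{3\sqrt3\,\pi}+\frac{c_0}\ell+O(\ell^{-M}),\qquad
c_0=\frac{2\cdot3^{2/3}(2^{1/3}-1)\,\Gamma(1/3)^4}{55\pi^2\,\Gamma(2/3)}\approx0.076 .\tag{24}
$$

For $\Lambda\gg\chi^{2/3}$ the probability therefore takes the polynomial form of Eq. (1):

$$
P\simeq\frac{\Lambda^2}{2}\mathcal I^{(2)}+\alpha^2c_1\Lambda\Big(L_\chi-\frac{10}3+\frac{16}{13}\ln2\Big)+\alpha^2c_0\,\chi^{2/3}.\tag{25}
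$$

The logarithm in the linear term is three times that in Eq. (2). The last term is the leading length-independent contribution. It exceeds the remainder in Eq. (22) when $\Lambda\ll\chi$, up to logarithms.

### C. Relation to the infinite-field rate

As a check, we recover Eq. (2) from the same ingredients. Suppose the field extends to the infinite past, and define the two-step term by ordering the mean times of the vertices, as in [5]. In place of $m_\lambda$ one then has, for $\varepsilon\ll1$,

$$
-\mathrm{Re}\int_0^\infty d\theta\,\theta\,(\bar K_\lambda-K_\lambda^{\rm vac})\simeq\frac{\gamma_E+\ln\varepsilon}3+\frac{\ln12}6-\delta_{\lambda\parallel},\tag{26}
$$

where the oscillatory integral is Abel summed.

Integrating with Eq. (13) gives $\alpha^2c_1\Lambda(-\frac23L_\chi+\frac{32}{117})$. Adding Eq. (14) gives $\frac13\alpha^2c_1\Lambda(L_\chi-\frac{142}{39})$, which is Ritus's result including its constant.

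## VI. Discussion

The linear term is dominated by photons with $\kappa\sim1$, for which $\varepsilon\sim\chi^{-2}$. In an infinite field, deflection has already removed the small-angle part of the electron's cloud. This is the origin of the negative logarithm in Eq. (26). In a finite field the electron brings that part in with it, and those photons remain available to create pairs along the whole length. This is the mechanism of [10], and Eq. (18) describes it in a crossed field beyond logarithmic accuracy.

At leading logarithmic order, the linear and quadratic terms are equal at

$$
\Lambda=(2c_1/c_2)\,\chi^{2/3}\approx4.5\,\chi^{2/3}.
$$

This makes quantitative the observation in [4] that the channels compete at large $\chi$. The length is three times that implied by Eq. (2).

We expect the factor of three to survive for smooth pulses at fixed $\ell$. For any fixed pulse shape, $\hat m_\lambda$ depends on $\varepsilon$ only through $\varepsilon\Lambda^3$, so it supplies no $\ln\chi$. Moreover, the logarithm in Eq. (26) is built up over times as long as $1/\varepsilon\sim\chi^2$. This suggests that the one-step rate in Eq. (2) requires a rise time of at least $\chi^2L_*$, a stronger condition than that of [8]. These remarks on smooth pulses are scaling arguments. The remainder has been bounded only for the field of Sec. II.

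Two further limitations apply. First, Eq. (22) is asymptotic, and its corrections decrease only as $\chi^{-1/3}$ times logarithms whose power we have not optimised. It makes no numerical prediction at $\chi\sim10$. Second, it is a lowest-order result. Depletion is negligible for $\alpha\Lambda\ll1$, so the crossover is accessible to perturbation theory when $\alpha\chi^{2/3}\ll1$, the usual condition for the strong-field loop expansion [14].

## VII. Conclusion

At large $\chi$, the trident probability in a finite constant crossed field is the sum of the two-step term, the Coulomb-field term and the entrance term $\alpha^2\Lambda F(\Lambda/\chi^{2/3})$. Exchange interference lies within a power-suppressed remainder. The formula joins the short- and long-field regimes. In the latter, the correction to the two-step process is given by Eq. (25), and not by the infinite-field one-step rate.

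## Appendix A: Further detail on derivation

Call a function *elementary* if it is piecewise rational, with a bounded number of pieces of bounded degree. Its total variation is then at most a constant times its supremum. Let $\|h\|_V$ be the supremum of $|h|$ plus the total variation of $h$. For elementary $f$ and any interval $I$, integration by parts gives

$$
\int_If\,h\;d(e^{iS})\lesssim\|h\|_V\,\sup_I|f| .\tag{A1}
$$

### 1. Bounds on the amplitudes

Define $\phi=p_j/\langle p\rangle^2$, $d(\mathbf u)=\min_t\langle p\rangle$ and

$$
\beta(\mathbf u)=\frac1{\omega^{-1/3}+d(\mathbf u)}+\frac1{\langle u\rangle}+\frac1{\langle\mathbf u-\Lambda\mathbf e\rangle}.
$$

Then $\beta\lesssim1/\langle u_\perp\rangle$, and $\int_{|u|<R}d^2u\,\beta^2\lesssim\Lambda\omega^{1/3}+\ln R$ for $R\ge\Lambda$.

Since $g_j=-i\phi\,\partial_te^{iS}$, Eq. (A1) gives $\int_Ig_j\lesssim1/\min_I\langle p\rangle$. It also gives $\int_Ig_j\lesssim\beta$, provided we treat separately the part of the field where $\langle p\rangle<\omega^{-1/3}$. That part has length at most $2\omega^{-1/3}$, and on it $|g_j|\le\omega^{2/3}$.

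Let $B(I)$ be the smaller of these two bounds. The bound still holds if $S$ is replaced by $S_1+S_2$ in the exponent, because both phases increase.

The same integration by parts shows that the emission integral over $\{t\in I,\ t<t'\}$ has the form $f(t')e^{iS_1(t')}+h(t')$, with $\|f\|_V+\|h\|_V\lesssim B_1(I)$. Integrating over $t'\in I'$ then gives

$$
A_{jk}\big|_{t\in I,\;t'\in I'}\lesssim B_1(I)\,B_2(I').\tag{A2}
$$

A further factor of bounded variation in $t'$ may be included.

At least one of $|u_\perp|,|v_\perp|$ is $\ge|w_\perp|/2$. This proves the first bound in Eq. (20) for $A_{jk}$.

For $w_\parallel<0$, let $t_m$ be the time, possibly infinite, at which $a$ passes $(u_\parallel+v_\parallel)/2$. If $t<t_m$, then $|\mathbf p_1(t)|\ge|w_\parallel|/2$. Otherwise $t'>t_m$, and $|\mathbf p_2(t')|\ge|w_\parallel|/2$. Equation (A2) then proves the second bound.

For $A_c$, consider the interval on which $|\mathbf p_1|\le|\mathbf p_2|$, so that $|\mathbf p_2|\ge|\mathbf w|/2$. The amplitude to be used in Eq. (A1) is

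$$
\frac{\sqrt{\varepsilon\eta}}{\varepsilon\langle p_1\rangle^2+\eta\langle p_2\rangle^2}\le\frac1{2\langle p_1\rangle\langle p_2\rangle}.
$$

This yields $\beta_1/\langle w\rangle$, except on the part of the field where $\langle p_1\rangle<\varepsilon^{-1/3}$. There the integral is bounded both by $\sqrt{\varepsilon\eta}\,\varepsilon^{-1/3}$ and by $\sqrt{\varepsilon/\eta}\,\langle w\rangle^{-2}$. Their geometric mean is $\varepsilon^{1/3}/\langle w\rangle$, as required.

The complementary interval is symmetric. Hence $A_c\lesssim(\beta_1+\beta_2)/\langle w\rangle$, which completes Eq. (20).

### 2. Large momenta and small $q$

Let $\zeta$ be the continuous piecewise linear function that vanishes outside $(0,\Lambda)$ and equals one on $[1,\Lambda-1]$. Write $A[\zeta]$ for $A_{jk}$ with the factor $\zeta(t')$ inserted. Dots denote time derivatives.

Put $S=S_1+S_2$, $f=\phi_1\phi_2\dot S_2/\dot S$ and $h=i\int_{-\infty}^t\dot\phi_1e^{iS_1}$. Integration by parts gives

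$$
A[\zeta]=\int dt\,\big[\partial_t(\zeta f)-\zeta\dot\phi_1\phi_2\big]e^{iS}+i\int dt\,h\,\partial_t(\zeta\phi_2)\,e^{iS_2}.
$$

The same identity holds with $\zeta=1$. The square bracket is $\lesssim1/d_1d_2$, and $\|h\|_V\lesssim\Lambda/d_1^2$. A second use of Eq. (A1) gives

$$
A_{jk},\ A[\zeta],\ A_c\ \lesssim\ \frac1{d_1d_2}\Big[\frac1{\varepsilon d_1^2+\eta d_2^2}+\frac\Lambda{\eta\,d_1d_2^2}\Big].\tag{A3}
$$

For $A_c$ this follows in the same way from $A_c=i\sqrt{\varepsilon\eta}\int dt\,e^{iS}\partial_t(1/\dot S)$.

The right-hand side is square integrable, with tails that fall as a power. Momenta beyond a sufficiently high fixed power of $\chi\Lambda/s_1s_2s_3$ may therefore be dropped. For the exchange term this follows by Cauchy–Schwarz.

Equation (A3) also gives $\|A\|^2\lesssim\Lambda^4\eta^{-2}\mathcal L$. Since $\eta\ge2/q\chi$, the region $q<(\chi\Lambda^2)^{-1}$ contributes at most a logarithm to Eq. (5).

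### 3. Locality of the pair vertex

**Removing the edges.** By Eq. (A2),

$$
A[1-\zeta]\lesssim\beta_1\big(\langle v\rangle^{-1}+\langle\mathbf v-\Lambda\mathbf e\rangle^{-1}\big),\qquad A[\zeta]\lesssim\beta_1/\langle v_\perp\rangle .
$$

The $\mathbf v$ integrals of the square of the first bound, and of the product of the two, are logarithmic. Hence

$$
\|A_{jk}\|^2-\|A[\zeta]\|^2\lesssim(1+\Lambda\varepsilon^{1/3})\mathcal L .
$$

**Smoothness of $\Delta C$.** Let $\Delta K=K-K^{\rm vac}$. For $t,t'\in[0,\Lambda]$ we have $\partial_{t'}\Delta C=\int_{-\infty}^tdt_1\,\Delta K(t_1,t')$. We split this integral at $|\theta|=\theta_0$.

Since $|\dot a|\le1$, we have $|\Theta-\theta|\le|\theta|^3/12$ and $|D|\le\theta^2/4$. Thus $\Delta K\lesssim\varepsilon|\theta|+\varepsilon^2\theta^2$, which we use for $|\theta|<\theta_0$.

For $|\theta|>\theta_0$, the $\theta^{-2}$ terms give $1/\theta_0$ directly. For the other terms use Eq. (A1) with

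$$
|\partial_{t_1}\Theta|=1+[a(t_1)-\bar a]^2 .
$$

This also gives $1/\theta_0$, except for the $D$ term with $t_1<0$, where it gives $1/t'$. By Eq. (15), that term is also absolutely bounded by $\varepsilon t'^2$, which we use if $t'<\theta_0$.

The total is $\varepsilon\theta_0^2+\varepsilon^2\theta_0^3+1/\theta_0$. Taking $\theta_0=1/\nu$ gives

$$
\partial_t\Delta C,\ \partial_{t'}\Delta C\lesssim\nu,\qquad\Delta C\lesssim\Lambda\nu .\tag{A4}
$$

**The local approximation.** Define $U(\theta)=\int dt\,\zeta(t)\zeta(t+\theta)$ and

$$
X(\theta)=\int dt\,\zeta(t)\zeta(t+\theta)\,\Delta C_j(t,t+\theta)+[U(\theta)-U(0)]\,C_j^{\rm vac}(\theta).
$$

Both pair-vertex times now lie inside the field, so exactly

$$
\|A[\zeta]\|^2=\int d\theta\,\bar K_kX+U(0)\int d\theta\,\bar K_kC_j^{\rm vac}.
$$

We have $U(\theta)-U(0)\lesssim\min(\theta^2,|\theta|,\Lambda)$ and $\theta\,\partial_\theta C^{\rm vac}\lesssim1$. Put $T=(1+\Lambda\nu)\mathcal L$ and $Y=[X(\theta)-X(0)]/\theta$. With Eq. (A4) it follows that

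$$
Y,\ \theta\,\partial_\theta Y\lesssim T\min(1,\Lambda/|\theta|).
$$

Near $\theta=0$, $\partial_\theta^2X$ is bounded by a fixed power of the parameters times $1+|\ln|\theta||$. Indeed, the second derivative of the first term of $X$ is $-\int dt\,\partial_t\partial_{t'}(\zeta\zeta\Delta C)$, and $\partial_t\partial_{t'}\Delta C=\Delta K$. Consequently $\|Y\|_V\lesssim T\mathcal L$ and $\int d\theta\,Ye^{i\eta\Theta}/(\theta+i0)\lesssim T\mathcal L$.

By Eq. (6), $\theta\bar K_k$ is a combination of $e^{i\eta\Theta}/\theta$ and $f\,\partial_\theta e^{i\eta\Theta}$, with $f$ elementary and $|f|\le1$. Therefore

$$
\int d\theta\,\bar K_kX=R_k(\eta)X(0)+O(T\mathcal L).
$$

Finally, $X(0)=\int_0^\Lambda n_j\,d\sigma+O(\Lambda\nu)$ and $U(0)=\Lambda+O(1)$. This proves the first line of Eq. (9).

Gaussian integration shows that $\|A_c\|^2$ is twice the squared norm of $\int dt\,g_\perp$ at $\omega=\varepsilon+\eta$. The same argument with $C_j$ replaced by one gives $2\Lambda R_\perp(\varepsilon+\eta)+O(\mathcal L)$. Since $R_\perp(\varepsilon+\eta)-R_\perp(\eta)\lesssim\varepsilon^{1/3}$, the second line follows.

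### 4. Removing the mass from the entrance term

The estimates leading to Eq. (A4) give $\partial_\sigma m_j\lesssim\min(\nu,1/\sigma)$, and likewise for $\hat m_\lambda$. Both are therefore $O(\mathcal L)$, and we may assume $\varepsilon<1$. Put $\sigma_0=\varepsilon^{-3/7}$.

**For $\sigma\le\sigma_0$.** The straddling kernel and $\bar K_\perp$ are $\lesssim(1+\varepsilon t^3)/\theta^2$, and $e^{i\varepsilon\theta}-1\lesssim\min(1,\varepsilon\theta)$.

For the $D$ term of $\bar K_\parallel$, integrate by parts on $\theta<1/\varepsilon$. There $(e^{i\varepsilon\theta}-1)/\theta$ has $V$-norm $\lesssim\varepsilon$. The two tails beyond $1/\varepsilon$ are each $\lesssim\varepsilon$ by Eq. (A1). Hence

$$
m_\lambda-\hat m_\lambda\lesssim(\varepsilon\sigma_0+\varepsilon^2\sigma_0^4)\mathcal L\lesssim\varepsilon^{2/7}\mathcal L .
$$

**For $\sigma>\sigma_0$.** In the variables $(t,\rho)$, the phase is $\Phi=\varepsilon(t/\rho+c_\rho t^3)$ for the straddling kernel and $\Phi=\varepsilon(t/\rho+t^3/12\rho^3)$ for $\bar K$. With or without the term $t/\rho$,

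$$
|\partial_t\Phi|\ge\varepsilon t^2/4,\qquad|\partial_\rho\Phi|\ge\varepsilon t^3/4 .
$$

The $K_\perp$ terms have amplitude $1/2t$. Equation (A1) in $t$ bounds their integral over $t>\sigma_0$ by $1/\varepsilon\sigma_0^3$.

The $D$ terms have the form $f\,\partial_te^{i\Phi}$, with $f$ and $t\,\partial_tf$ bounded and elementary in $\rho$. Integrating by parts in $t$ and then applying Eq. (A1) in $\rho$ gives the same bound.

Thus both $m_\lambda$ and $\hat m_\lambda$ change by $O(1/\varepsilon\sigma_0^3)=O(\varepsilon^{2/7})$ beyond $\sigma_0$. This proves the estimate used in Sec. IV B.

## Appendix B: Integrals of Airy functions

Substitute $\theta=2\tau/\sqrt z$ and integrate along $\mathrm{Im}\,\tau=1$. There $|e^{i(z\tau+\tau^3/3)}|=e^{1/3-z-(\mathrm{Re}\,\tau)^2}$. This bounds the integrals of $\bar K_k$ against $C^{\rm vac}$ by $\sqrt z\,e^{-z/2}\mathcal L$, and those against $|\theta|^{1/2}$ by a constant.

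Define

$$
\mathrm{Ai}_{-\mu}(z)=\int\frac{d\tau}{2\pi}(-i\tau)^\mu e^{i(z\tau+\tau^3/3)}.
$$

Then $\mathrm{Ai}_{-1}=-\mathrm{Ai}'$ and $\mathrm{Ai}_2=-\mathrm{Ai}'-z\mathrm{Ai}_1$, which gives Eq. (7). Integrating first over $z$ gives

$$
\int_0^\infty dz\,z^{p-1}\mathrm{Ai}_{-\mu}(z)=\frac{\Gamma(p)}{3^{r}\,\Gamma(r)},\qquad r=\frac{p-\mu+2}3 .\tag{B1}
$$

From Eq. (7), with $z=(\kappa y)^{-2/3}$,

$$
W_{\parallel,\perp}=\int_0^1dx\,\sqrt z\,\big[-(1-\{3,1\}y)\,\mathrm{Ai}'+yz\,\mathrm{Ai}_1\big].
$$

Using $|d\kappa/\kappa|=\frac32dz/z$, Eq. (B1) and Euler's beta integral in $x$ yields Eq. (13).

For the cloud term, note that

$$
\sum_{\lambda k}b_{\lambda k}R_k=\pi\sqrt z\,\big[(1-2y)(\mathrm{Ai}_2+\mathrm{Ai}_{-1})+z\mathrm{Ai}_1\big].
$$

The $dz/z$ integrals of $\sqrt z\,\mathrm{Ai}_2$, $\sqrt z\,\mathrm{Ai}_{-1}$ and $z^{3/2}\mathrm{Ai}_1$ are $(2,3,1)/3\sqrt3$, with $r=(\frac32,\frac12,\frac32)$.

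Let an overbar denote the normalised average with weight $(d\kappa/\kappa)\,dx\,d\theta\sum b_{\lambda k}\bar K_k$. We differentiate Eq. (13) in $s$ and Eq. (B1) in $\mu$, and use the $x$-weight $2-\frac{10}3y$. This gives

$$
\overline{\ln\kappa}=\gamma_E+\ln(4\sqrt3)+\frac{77}{39},\qquad
\overline{\ln(-i\tau)}=\frac13\Big(\ln\frac34-\gamma_E+\frac{14}{13}\Big),\qquad
\overline{\ln y}=-\frac{83}{39}.
$$

Since $\varepsilon\theta=\chi^{-2}\kappa^{4/3}y^{1/3}\tau$,

$$
-\tfrac12\Big[\overline{\ln(-i\varepsilon\theta)}+\gamma_E+1\Big]=L_\chi-\frac{64}{39}.
$$

The total weight contributes the prefactor $\alpha^2c_1\Lambda$. The instantaneous term is

$$
\frac{4\alpha^2\Lambda}{\pi^2}\int_0^\infty\frac{d\kappa}\kappa\int_0^1dx\,y\,R_\perp(\eta)=\frac{\alpha^2\Lambda}{3\sqrt3\,\pi}=\frac2{13}\alpha^2c_1\Lambda .
$$

These two terms agree with Eqs. (27) and (26) of [8], respectively.
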